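\documentclass[11pt]{amsart}
\usepackage{a4wide,amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\TT}{\mathbb T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}

\title[Gaussian cubature for simple Lie groups]
{Gaussian cubature formulae for compact simple Lie groups:\\ rational weights and their classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Moody and Patera obtained Gaussian cubature formulae for one weight function attached to each compact simple Lie group. We extend their theorem, in every type, to the quotients of this weight by an explicit family of polynomials, with explicit equations for the nodes and explicit coefficients. In types $C_n$, $D_n$ $(n\ge4)$, $E_6$, $E_7$, $E_8$ and $F_4$ the extension is complete: every weight that satisfies Szeg\H o's condition and has Gaussian formulae of arbitrarily high degree belongs to the family. No smoothness is assumed. For $E_6$, $E_7$ and $F_4$ the family has six, four and three real parameters. For $E_8$ the weight of Moody and Patera is the only one.
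\end{abstract}
\maketitle

\section{Introduction}

Every weight on an interval has Gaussian quadrature formulae of all degrees. In several variables this property is rare \cite{DX}. One source of examples is the theory of symmetric polynomials \cite{BSX,DE1}. Another was found by Li and Xu \cite{LX} for lattices of type $A_n$, and Moody and Patera \cite{MP} carried it over to every compact simple Lie group $G$. The fundamental characters map the fundamental domain of the affine Weyl group onto a region $\Omega$. If $K$ is the squared modulus of the Weyl denominator, then for each $M\ge0$ the weight $K^{1/2}$ on $\Omega$ has a Gaussian formula exact up to $m$-degree $2M+1$.

The present paper asks which other weights on $\Omega$ share this property. Two lines of earlier work bear on the question.
\begin{itemize}
\item[(i)] When there are two root lengths, Moody, Motlochov\'a and Patera \cite{MMP} found one more such weight, coming from the short roots. In two variables Xu \cite{Xu} found a one-parameter deformation of the $A_2$ formulae.
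\item[(ii)] Van Diejen and Emsiz \cite{DE2} divided the weight by a factor for each root and took Bethe roots as nodes. In type $A$ their formulae have the Gaussian number of nodes for degree $2M+1$ but reach degree $2M-1$. The underlying discrete orthogonality, with determinantal coefficients, has recently been proved in type $A$ \cite{D} and for all root systems \cite{DE3}.
\end{itemize}

Our answer has two technical ingredients. The first is to take poles along the coweights that are minuscule for the \emph{short} roots; such poles cost nothing in degree as long as there are not too many of them. The summation method here, Poisson's formula pulled back along a Bethe map and combined with a Voronoi bound, is that of \cite{D,DE3}. It rests on the convexity argument of Yang and Yang \cite{YY}, and sums of the same shape occur in \cite{TW}. The weights of \cite{DE3} with vanishing short root parameter are special cases of ours. The second ingredient is a study of the orthogonal polynomials near each face of the polytope that defines the $m$-degree. It uses half-space factorization in the manner of Helson and Lowdenslager \cite{HL}, and is related in spirit to the factorization theory on the bicircle \cite{GW,GI}.

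The main results are as follows.
\begin{itemize}
\item[1)] Thm.~\ref{cub}: For every $G$ and every \emph{admissible} polynomial $R$ (\S\ref{adm}), the weight $K^{1/2}/R$ has a Gaussian formula of degree $2M+1$ whenever $2(M+h)$ is at least the $m$-degree of $R$. Here $h$ is the Coxeter number. The case $R=1$ is the theorem of \cite{MP}.
\item[2)] Thm.~\ref{class}: In types $C_n$, $D_n$ $(n\ge4)$, $E_6$, $E_7$, $E_8$, $F_4$, a weight satisfying Szeg\H o's condition has Gaussian formulae for infinitely many $M$ if and only if it is a constant multiple of such a $K^{1/2}/R$. It then has them for every $M\ge6$.
\end{itemize}
The groups in 2) are those whose short roots contain a system of type $D_4$. For the others we do not obtain a complete classification. In types $A_n$ and $C_3$ we determine the weight up to one function of one variable. In type $B_n$ the statement 2) is false (Remark~\ref{typeB}), and for $G_2$ we prove no converse.

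We fix the notation in \S\ref{not} and construct the formulae in \S\S\ref{adm}--\ref{form}. The converse occupies \S\S\ref{high}--\ref{cl}, and \S\ref{ex} contains an example.

\section{Simple compact Lie groups and Gaussian formulae}\label{not}

Let $G$ be compact, simple and simply connected, of rank $n\ge2$; we count $C_2$ as $B_2$. As in \cite{MP}, $\Delta$ is the root system, $W$ the Weyl group, $Q\subset P$ the root and weight lattices, $\check Q\subset\check P$ the co-root and co-weight lattices, and $c_G=|P/Q|$. The closed simplex $F\subset\mathfrak t$ is the fundamental domain of $W\ltimes\check Q$, and $dx$ gives $\TT=\mathfrak t/\check Q$ volume $1$. Numbering and coordinates are those of \cite{B}.

Let $\Delta_s$ be the set of short roots, with $\Delta_s=\Delta$ if there is one root length. We identify $\mathfrak t^*$ with $\mathfrak t$ by the invariant inner product for which short roots have squared length $2$. Thus $\check\alpha=\alpha$ for $\alpha\in\Delta_s$. The short roots generate $Q$ and are its only vectors of squared length $2$.

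Write $e^\lambda(x)=e^{2\pi i\ip{\lambda,x}}$. The \emph{spectrum} of a function is the set of $\lambda$ at which its Fourier coefficient is non-zero. Put
$$
S_\rho=\prod_{\alpha>0}(e^{\alpha/2}-e^{-\alpha/2}),\qquad K=|S_\rho|^2,\qquad
|\lambda|_m=\max_{\alpha\in\Delta_s}\ip{\lambda,\alpha}.
$$
For dominant $\lambda$, $|\lambda|_m$ is the $m$-degree of \cite{MP}, and $|\rho|_m=h-1$. The space $\Pi_M$ of polynomials of $m$-degree at most $M$ in the fundamental characters $X_j$ consists of the $W$-invariant trigonometric polynomials with spectrum in $|\lambda|_m\le M$. By \cite[Thm.~6.1]{MP},
\begin{equation}\label{count}
\dim\Pi_M=\#\bigl(F^\circ\cap\tfrac1{M+h}\check P\bigr).
\end{equation}

The polytope $V=\{|\lambda|_m\le1\}$ is the Voronoi cell of $Q$ \cite[Ch.~21]{CS}. Hence $\ell(y):=2\max_{\lambda\in V}\ip{\lambda,y}$ satisfies
\begin{equation}\label{vor}
\ell(\gamma)\le\ip{\gamma,\gamma}\qquad(\gamma\in Q).
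\end{equation}

A \emph{weight function} is a $W$-invariant integrable function $u$ on $\TT$ that is positive almost everywhere. It corresponds to the weight $uK^{-1/2}$ on $\Omega$, since by \cite[\S7]{MP}
$$
\int_\Omega f\,uK^{-1/2}\,dX=(2\pi)^n\int_F fu\,dx .
$$
So the weight of \cite{MP} is $u=K$. \emph{Szeg\H o's condition} is $\log u\in L^1(\TT)$. A \emph{Gaussian formula of level} $M$ is an identity
\begin{equation}\label{gauss}
\int_F fu\,dx=\sum_k\varpi_kf(x_k)\qquad(f\in\Pi_{2M+1})
\end{equation}
with exactly $\dim\Pi_M$ nodes $x_k\in F$. Thus nodes are always required to lie in $\overline\Omega$.

\begin{lemma}\label{basic}
Any formula \eqref{gauss} has at least $\dim\Pi_M$ nodes. If it is Gaussian, then all $\varpi_k>0$, and each $f\in\Pi_{M+1}$ agrees at the nodes with its orthogonal projection on $\Pi_M$ in $L^2(u\,dx)$.
\end{lemma}
\begin{proof}
The formula is exact for $|f|^2$, $f\in\Pi_M$, so restriction to the nodes is injective on $\Pi_M$. In the Gaussian case it is bijective, and there is $l_k\in\Pi_M$ equal to $1$ at $x_k$ and to $0$ at the other nodes. Apply \eqref{gauss} to $|l_k|^2$, and to $g\bar l_k$ with $g\in\Pi_{M+1}$ orthogonal to $\Pi_M$.
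\end{proof}

\section{Admissible denominators}\label{adm}

\subsection{Definition}
Let $J$ be the set of $j$ for which $\alpha_j$ has coefficient $1$ in the highest short root, and let $\cB=\bigcup_{j\in J}W\omega_j$. For $\beta=w\omega_j$ put $\check\beta=w\check\omega_j$, a positive multiple of $\beta$. The $\check\beta$ are precisely the non-zero vectors with
\begin{equation}\label{min}
\ip{\alpha,\check\beta}\in\{0,\pm1\}\qquad\text{for all }\alpha\in\Delta_s .
\end{equation}
For each $j\in J$ take a polynomial $q_j$ of degree $d_j$, with $q_j(0)=1$ and no zero in the open unit disc. If $-\omega_j\in W\omega_k$, we require $q_k$ to have the coefficients conjugate to those of $q_j$. For $\beta\in W\omega_j$ put $d_\beta=d_j$ and
\begin{equation}\label{R}
R_\beta=q_j(e^\beta),\qquad R=\prod_{\beta\in\cB}R_\beta .
\end{equation}
Then $R_{-\beta}=\overline{R_\beta}$, so $R$ is a non-negative $W$-invariant trigonometric polynomial. Since $W$ acts irreducibly, there is a number $\delta$ with
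\begin{equation}\label{delta}
\tfrac12\sum_{\beta\in\cB}d_\beta\ip{\beta,y}\check\beta=\delta y\qquad(y\in\mathfrak t).
\end{equation}
Taking for $y$ a short root shows that $R$ has $m$-degree $2\delta$.

We call $R$ \emph{admissible} if the $d_j$ satisfy the conditions of Table~\ref{tab} and $K/R$ is integrable. It is \emph{strictly admissible} if in addition no $q_j$ vanishes on the unit circle; in that case integrability is automatic.

\begin{table}[h]
\footnotesize
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|l|}
\hline
type&$J$&conditions&$\delta$\\ \hline
$A_n$&all&$\sum_{j=2}^{n-1}\binom{n-3}{j-2}d_j\le2$&$\frac12\sum\binom{n-1}{j-1}d_j$\\
$B_2$&all&$d_2\le2$&$d_1+d_2$\\
$B_3$&all&$d_2+d_3\le1$&$d_1+4d_2+2d_3$\\
$B_n$, $n\ge4$&all&$d_2\le1$; \ $d_j=0$ for $j\ge3$&$d_1+(2n-2)d_2$\\
$C_3$&$1,3$&$d_1\le4$&$d_1+2d_3$\\
$C_n$, $n\ge4$&$1,n$&$d_1\le2n-2$; \ $2^{n-2}d_n\le8$&$d_1+2^{n-2}d_n$\\
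$D_4$&$1,3,4$&$d_1,d_3,d_4\le4$&$d_1+d_3+d_4$\\
$D_n$, $n\ge5$&$1,n-1,n$&$d_1\le2n-4$; \ $2^{n-4}(d_{n-1}+d_n)\le8$&$d_1+2^{n-4}(d_{n-1}+d_n)$\\
$E_6$&$1,6$&$d_1=d_6\le3$&$6d_1$\\
$E_7$&$7$&$d_7\le4$&$6d_7$\\
$E_8$&empty&none&$0$\\
$F_4$&$1$&$d_1\le3$&$6d_1$\\
$G_2$&$2$&none&$3d_2$\\ \hline
\end{tabular}
\medskip
\caption{The admissible degrees.}\label{tab}
\end{table}

\subsection{An inequality}
The table enters the construction only through the following lemma. Put $Z(y)=\frac12\sum_\beta d_\beta|\ip{\beta,y}|$.

\begin{lemma}\label{ineq}
Under the conditions of Table~\ref{tab}, every dominant $y\in\mathfrak t$ satisfies
\begin{equation}\label{key}
Z(y)\ge\ip{2\rho,y}+(\delta-h+1)\,\ell(y).
\end{equation}
\end{lemma}
\begin{proof}
Only the pairing of $\mathfrak t^*$ with $\mathfrak t$ is involved, so the scale of the coordinates is immaterial. The values of $\ell$ used below come from the vertices of $V$, listed in \cite[Ch.~21]{CS}. We must show that $\mathsf e:=\delta\ell(y)-Z(y)$ is at most $\mathsf s:=(h-1)\ell(y)-\ip{2\rho,y}$. Now $\mathsf s\ge0$ because $|\rho|_m=h-1$, and $\mathsf e$ is linear in the $d_j$. So it suffices to treat the extreme cases of the table. Write $|y|_1=\sum|y_i|$.

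\emph{Type $A_n$.} Here $\ell=|y|_1$, and $d_1,d_n$ contribute nothing to $\mathsf e$; take them to be $0$. The first extreme case is $d_2=d_{n-1}=1$, or $d_2=2$ if $n=3$. Then $Z=\sum_{i<j}|y_i+y_j|$ and $\delta-h+1=-1$, and \eqref{key} follows from
$$
\tfrac12\sum_{i,j}\bigl(|y_i+y_j|-|y_i-y_j|\bigr)
=\int_0^\infty\bigl(\#\{i:y_i>t\}-\#\{i:y_i<-t\}\bigr)^2dt\ge0 .
$$
The other is $n=5$, $d_3=1$, where $\delta-h+1=-2$. The six weights $e_1+e_i+e_j$ with $1<i<j<6$, together with $e_2+e_3+e_4$ and $e_3+e_4+e_5$, give $Z\ge3(y_1-y_6)+(y_2-y_5)$. Hence $Z+2|y|_1\ge\ip{2\rho,y}$.

\emph{Type $B_n$.} Again $\ell=|y|_1$, and we may take $d_1=0$. If $d_2$ is maximal, then $Z=\ip{2\rho,y}-\ell$ and $\delta=h-2$, so \eqref{key} is an equality. If $n=3$ and $d_3=1$, then $Z\ge2y_1$ and \eqref{key} reads $Z+3|y|_1\ge5y_1+3y_2+y_3$.

\emph{Types $G_2$ and $F_4$.} For $G_2$, $\ell=\frac23\ip{\omega_2,y}$ and $Z=2d_2\ip{\omega_2,y}$, so $\mathsf e=0$. For $F_4$ with $d_1=3$ we have $\ell=y_1+y_2$, $Z=18y_1+12y_2+6y_3$ and $2\rho=(11,5,3,1)$. The two sides of \eqref{key} differ by $3y_3-y_4\ge0$.

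For the other types we need an average over signs. Let $\epsilon$ be uniformly distributed over the vectors of $\{\pm1\}^6$ with product $1$, and let $\mathsf a(y)$ be the mean of $|\epsilon\cdot y|$. Averaging $\epsilon\cdot y$ against the signs of $3\epsilon_1+2\epsilon_2+2\epsilon_3+\epsilon_4+\epsilon_5$ and of $2\epsilon_1+\epsilon_2+\epsilon_3+\epsilon_4$ gives
\begin{align}
16\,\mathsf a(y)&\ge10y_1+6y_2+6y_3+2y_4+2y_5+2y_6,\label{a1}\\
16\,\mathsf a(y)&\ge12y_1+4y_2+4y_3+4y_4.\label{a2}
\end{align}

\emph{Types $C_n$ and $D_n$.} Here $\ell=\max(2y_1,|y|_1)$ and
$$\mathsf s=(h-1)(\ell-|y|_1)+\sum_i(2i-3)|y_i| .$$
The orbit of $\omega_1$ contributes $d_1(\ell-|y|_1)$ to $\mathsf e$. Any other orbit consists of multiples of sign vectors $\epsilon$. If it contributes $\delta'$ to $\delta$, then it contributes $\delta'(\ell-2\,\mathrm{mean}|\epsilon\cdot y|)$ to $\mathsf e$.

If $2y_1\ge|y|_1$, this last quantity vanishes, and
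$$\mathsf s=(h-2)(\ell-|y|_1)+\sum_{i\ge2}(2i-4)|y_i|\ge\mathsf e,$$
because $d_1\le h-2$. By triality this settles $D_4$ completely.

If $2y_1\le|y|_1$, then $\omega_1$ contributes nothing, and for $C_3$ neither does $\omega_3$. The cases left are $C_4,C_5,D_5,D_6$, where the $\delta'$ add up to at most $8$. So we need $16\,\mathrm{mean}|\epsilon\cdot y|\ge\sum(11-2i)|y_i|$. After padding $y$ with zeros, and changing the sign of $y_n$ if necessary, this follows from \eqref{a1}: the difference is at least $(y_1-y_2)+(y_3-y_4)+(y_5+2y_6+|y_6|)\ge0$.

\emph{Type $E_7$.} Take $d_7=4$, so that $\delta-h+1=7$. Let $y_0$ be the value of the highest root at $y$, and let $y_1\ge\dots\ge y_5\ge|y_6|$ be the coordinates for the subsystem $D_6$ orthogonal to that root. The elements of $\cB$ take the values $\pm\frac12y_0\pm y_i$ and $\frac12\epsilon\cdot y$, so $Z\ge24y_0+32\,\mathsf a$. Also
$$
\ip{2\rho,y}=17y_0+10y_1+8y_2+6y_3+4y_4+2y_5,\qquad
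\ell=y_0+\max\Bigl(2y_1,\tfrac12\sum_{i=1}^6y_i\Bigr).
$$
Thus we need
$$
32\,\mathsf a\ge24y_1+8y_2+6y_3+4y_4+2y_5,\qquad
64\,\mathsf a\ge27y_1+23y_2+19y_3+15y_4+11y_5+7y_6 ,
$$
and these follow from \eqref{a2} and \eqref{a1} respectively.

\emph{Type $E_6$.} The result for $E_7$ implies, for all $y$,
$$
2\sum_{\beta\in W\omega_7}|\ip{\beta,y}|\ge\sum_{\alpha>0}|\ip{\alpha,y}|+14\max_{\beta\in W\omega_7}|\ip{\beta,y}| .
$$
Restrict this to $y\perp\omega_7$. Up to sign, the non-zero restrictions of the $56$ weights are the $27$ weights of a minuscule orbit of $E_6$, each twice. The positive roots outside $E_6$ give these weights once. As $\ell=2\max_{\beta\in\cB}\ip{\beta,y}$ for $E_6$, we obtain \eqref{key} with $d_1=d_6=3$.
\end{proof}

\section{The cubature formula}\label{form}

\subsection{The nodes}
Let $R$ be strictly admissible and let $L=M+h\ge\delta$. Factor $R_\beta=\prod_t(1-te^\beta)$, where $0<|t|<1$, and let $\arg R_\beta$ be the sum of the principal arguments of the factors. Define
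$$
\Phi(x)=Lx-\frac1{2\pi}\sum_{\beta\in\cB}\arg R_\beta(x)\,\check\beta .
$$
Then
\begin{equation}\label{bethe}
e^{2\pi i\ip{\gamma,\Phi}}=e^{L\gamma}\prod_{\beta\in\cB}R_\beta^{-\ip{\gamma,\check\beta}}\qquad(\gamma\in Q),
\end{equation}
and by \eqref{delta}
\begin{equation}\label{jac}
\Phi'(x)y=(L-\delta)y+\frac12\sum_{\beta\in\cB}\sum_t\frac{1-|t|^2}{|1-te^\beta(x)|^2}\,\ip{\beta,y}\check\beta .
\end{equation}

\begin{lemma}\label{nodes}
$\Phi$ is a diffeomorphism of $\mathfrak t$, and $Y_M:=F^\circ\cap\Phi^{-1}(\check P)$ has $\dim\Pi_M$ points.
\end{lemma}
\begin{proof}
The operator \eqref{jac} is symmetric, periodic in $x$, and positive definite, since either $\delta=0$ or the $\beta$ with $d_\beta>0$ span $\mathfrak t$. So $\Phi$ is the gradient of a uniformly convex function and is a diffeomorphism. The map $\Phi/L$ commutes with the affine Weyl group. For an affine reflection $r$ with $rx\ne x$, convexity gives $\ip{\Phi(x)-\Phi(rx),x-rx}>0$. Hence $\Phi/L$ preserves each reflecting hyperplane and each of its sides, and so maps $F^\circ$ onto itself. Now use \eqref{count}.
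\end{proof}

\subsection{The formula}

\begin{theorem}\label{cub}
Let $R$ be admissible, and let $M\ge0$ satisfy $M+h\ge\delta$. Then $K/R$ has a Gaussian formula of level $M$. If $R$ is strictly admissible, one such formula is
\begin{equation}\label{cf}
\int_\Omega f\,\frac{K^{1/2}}R\,dX=\frac{(2\pi)^n}{c_G}\sum_{x\in Y_M}\frac{f(x)\,K(x)}{R(x)\det\Phi'(x)}\qquad(f\in\Pi_{2M+1}).
\end{equation}
\end{theorem}

For $R=1$ we have $\Phi(x)=(M+h)x$, and \eqref{cf} is \cite[Cor.~7.2]{MP}. The product of $1-e^\alpha$ over all long roots is admissible with $\delta<h$, and gives the short root weight of \cite{MMP}.

\begin{proof}
Suppose first that $R$ is strictly admissible. The function $\bigl(fK/(R\det\Phi')\bigr)\circ\Phi^{-1}$ is smooth and $L\check Q$-periodic. Apply Poisson summation over $\check P/L\check Q$ and return to the variable $x$. As $K$ vanishes on the reflecting hyperplanes, \eqref{bethe} gives
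$$
\frac{|W|}{c_G}\sum_{x\in Y_M}\frac{fK}{R\det\Phi'}(x)
=\sum_{\gamma\in Q}\int_\TT fK\,e^{L\gamma}\prod_{\beta\in\cB}R_\beta^{-1-\ip{\gamma,\check\beta}}\,dx .
$$
The term $\gamma=0$ is $|W|\int_FfK/R\,dx$. We show that the others vanish. By symmetry we may take $\gamma\ne0$ dominant.

We bound $\ip{\lambda,\gamma}$ from below on the spectrum of each factor. For $f$ the bound is $-(M+\frac12)\ell(\gamma)$, and for $K$ it is $-\ip{2\rho,\gamma}$. If $\ip{\beta,\gamma}\ge0$, the power of $R_\beta$ is an absolutely convergent power series in $e^\beta$, and the bound is $0$. If $\ip{\beta,\gamma}<0$, it is a polynomial in $e^\beta$ of degree $d_\beta(|\ip{\gamma,\check\beta}|-1)$. By \eqref{delta} these polynomials together contribute $Z(\gamma)-\delta\ip{\gamma,\gamma}$. So on the spectrum of the integrand,
$$
\ip{\lambda,\gamma}\ge(L-\delta)\ip{\gamma,\gamma}+Z(\gamma)-\ip{2\rho,\gamma}-(M+\tfrac12)\ell(\gamma)\ge\tfrac12\ell(\gamma)>0,
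$$
by \eqref{vor} and Lemma~\ref{ineq}. The integral is therefore $0$. With Lemma~\ref{nodes} this proves \eqref{cf}.

For general admissible $R$, replace $q_j(z)$ by $q_j(sz)$ with $0<s<1$. Since $|1-z|\le2|1-sz|$ for $|z|\le1$, the resulting weights are dominated by a multiple of $K/R$, and converge to it as $s\to1$. Along a subsequence their nodes and positive coefficients converge to a formula \eqref{gauss} with at most $\dim\Pi_M$ nodes. It is Gaussian by Lemma~\ref{basic}.
\end{proof}

\section{Gaussian formulae of high level}\label{high}

In this section and the next, $u$ satisfies Szeg\H o's condition and has a Gaussian formula of level $N-1$ for every $N$ in an infinite set. Limits are taken along this set. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2(\TT,u\,dx)$. Spreading the coefficients over the $W$-orbits of the nodes gives positive invariant measures $\nu_N$ on $\TT$ with
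\begin{equation}\label{exact}
\int e^\lambda\,d\nu_N=\int e^\lambda u\,dx\qquad(\lambda\in P,\ |\lambda|_m<2N).
\end{equation}
In particular $\nu_N\to u\,dx$ weakly.

\subsection{Outer functions}
We use the standard theory of outer functions on the disc \cite[Ch.~II]{Ga}. For $y\in\check Q$, a \emph{circle in direction} $y$ is a loop $t\mapsto x+ty$, parametrized by $e^{2\pi it}$. Let $\EE_y$ denote averaging over these circles.

For $\alpha\in\Delta_s$ let $\Theta_\alpha$ be the function which, on almost every circle in direction $\alpha$, is outer with positive mean and has $|\Theta_\alpha|^2=u$. Its spectrum lies in $\ip{\lambda,\alpha}\ge0$, and
$$
w\Theta_\alpha=\Theta_{w\alpha},\qquad\Theta_{-\alpha}=\overline{\Theta_\alpha},\qquad
\EE_\alpha\Theta_\alpha=\exp(\tfrac12\EE_\alpha\log u).
$$

\begin{lemma}\label{approx}
Let $\cC$ be a closed convex cone and let $f$ be a finite product of functions $o(e^\lambda)$, with $o$ outer and $\lambda\in P\cap\cC$. Alternatively, let $\cC=\{\ip{\cdot,y}\ge0\}$ and let $f$ be outer on almost every circle in direction $y$, with $\log|f|$ integrable. If $v\ge0$ is integrable and $f\in L^r(v\,dx)$, $r=1$ or $2$, then $f$ is a limit in that space of trigonometric polynomials with spectrum in $\cC$.
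\end{lemma}
\begin{proof}
Replace each outer function by the one whose modulus is truncated at height $k$. The resulting bounded functions have spectrum in $\cC$ and are dominated by $|f|$. They converge to $f$ in measure as $k\to\infty$, by Kolmogorov's theorem on conjugate functions. Each of them is in turn the bounded limit in measure of its Fej\'er means. Apply dominated convergence.
\end{proof}

\subsection{Orthogonal polynomials near a face}
Let $p$ be a rational point with $|p|_m=1$. Put
$$
\Sigma_p=\{\alpha\in\Delta_s:\ip{p,\alpha}=1\},\qquad
\cC_p=\{\lambda:\ip{\lambda,\alpha}\ge0\text{ for all }\alpha\in\Sigma_p\}.
$$
Pass to a subsequence on which the coset $\Lambda=P+Np$ is constant. Functions with spectrum in $\Lambda$ live on a finite cover of $\TT$, and their moduli live on $\TT$. Let $\cH_p$ and $\cH_p^\circ$ be the closed spans, for $\|\cdot\|$, of the $e^\lambda$ with $\lambda\in\Lambda$ lying in $\cC_p$ and in its interior respectively. Let $\cW_p=\cH_p\ominus\cH_p^\circ$. Define
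$$
T_Ng=\sum_{w\in W}w(e^{-Np}g).
$$

If $g$ is a finite sum with spectrum in $\Lambda\cap\cC_p$, then $T_Ng\in\Pi_N$ for large $N$. If $\psi\in\cW_p$, then $T_N\psi\perp\Pi_{N-1}$, because $e^{Np}\Pi_{N-1}\subset\cH_p^\circ$. So $T_Ng$ and $T_N(g-\psi)$ have the same projection on $\Pi_{N-1}$, and Lemma~\ref{basic} gives
\begin{equation}\label{small}
\|T_Ng\|_{L^2(\nu_N)}\le|W|\,\|g-\psi\|\qquad\text{for large }N.
\end{equation}

\begin{lemma}\label{phase}
There are functions $\sigma_\gamma$, $\gamma\in Q$, of modulus $1$, with $\sigma_{\gamma+\gamma'}=\sigma_\gamma\sigma_{\gamma'}$ and $\sigma_\alpha=-\overline{\Theta_\alpha}/\Theta_\alpha$ for $\alpha\in\Delta_s$, such that
$$
\int|e^{N\gamma}-\phi|^2d\nu_N\to\|\sigma_\gamma-\phi\|^2\qquad\text{for all continuous }\phi .
$$
\end{lemma}
\begin{proof}
Take $p=\alpha/2$, so that $\Sigma_p=\{\alpha\}$. Choose $\tau_0\in\Lambda$ orthogonal to $\alpha$. By Lemma~\ref{approx}, $e^{\tau_0+\tau}/\Theta_\alpha\in\cW_p$ for every $\tau\in P\cap\alpha^\perp$. Consider any weak limit point of the images of $\nu_N$ under
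$$x\mapsto\bigl(x,(z_w)_{w\in W}\bigr),\qquad z_w=e^{w(\tau_0-Np)}(x).$$
Its first marginal is $u\,dx$. Letting $g\to\psi$ in \eqref{small}, we find that almost everywhere for this limit
$$
\sum_wz_w\,\frac{e^{w\tau}(x)}{\Theta_{w\alpha}(x)}=0\qquad\text{for all }\tau\in P\cap\alpha^\perp .
$$
For almost every $x$, the character $\tau\mapsto e^{w\tau}(x)$ equals $\tau\mapsto e^\tau(x)$ only for $w=1,r_\alpha$. By the linear independence of characters, $z_{r_\alpha}/z_1=-\overline{\Theta_\alpha}/\Theta_\alpha$. Before the limit, $z_{r_\alpha}/z_1=e^{N\alpha}$.

Hence the images of $\nu_N$ under $x\mapsto\bigl(x,(e^{N\alpha}(x))_{\alpha\in\Delta_s}\bigr)$ converge to the image of $u\,dx$ under $x\mapsto\bigl(x,(\sigma_\alpha(x))_{\alpha\in\Delta_s}\bigr)$. The short roots generate $Q$, and the lemma follows.
\end{proof}

\begin{lemma}\label{rel}
Let $W_p=\{w\in W:p-wp\in Q\}$. Every $\psi\in\cW_p$ satisfies
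$$\sum_{w\in W_p}\sigma_{p-wp}\cdot w\psi=0 .$$
\end{lemma}
\begin{proof}
We first show that $\int e^{\lambda_N}d\nu_N\to0$ if $\lambda_N\in P$ and $\lambda_N=N\xi+O(1)$ with $\xi\notin Q$. Write $\xi=\gamma+\xi'$ with $\gamma\in Q$ and $0\ne\xi'\in V$. By Lemma~\ref{phase}, the factor $e^{N\gamma}$ may be replaced, with arbitrarily small error, by a fixed trigonometric polynomial. The remaining frequencies are $N\xi'+O(1)$, so \eqref{exact} and the Riemann--Lebesgue lemma apply.

Now let $g$ be as in \eqref{small}, and let $\phi$ be a finite sum with spectrum in $\Lambda$. By the above and Lemma~\ref{phase},
$$
\int(T_Ng)\,e^{Np}\bar\phi\,d\nu_N\to\Bigl(\sum_{w\in W_p}\sigma_{p-wp}\cdot wg,\ \phi\Bigr).
$$
By \eqref{small} the limit is at most $|W|\,\|g-\psi\|\,\|\phi\|$ in modulus. Let $g\to\psi$.
\end{proof}

\section{The classification}\label{cl}

\begin{theorem}\label{class}
Let $G$ be of type $C_n$ or $D_n$ with $n\ge4$, or of type $E_6$, $E_7$, $E_8$ or $F_4$. For a weight function $u$ with $\log u\in L^1(\TT)$ the following are equivalent:
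\begin{itemize}
\item[(i)] $u$ has Gaussian formulae of infinitely many levels;
\item[(ii)] $u$ has a Gaussian formula of every level $M\ge6$;
\item[(iii)] $u$ is a constant multiple of $K/R$ with $R$ admissible.
\end{itemize}
In types $A_n$ and $C_3$, \textup{(i)} implies \textup{(iii)}, except that the $q_j$ whose degrees are unrestricted in Table~\ref{tab} are only asserted to be outer functions.
\end{theorem}

The proof is completed in \S\ref{end}. In this section $G$ is not of type $B_n$ or $G_2$. Thus $\Delta_s$ is an irreducible root system of rank $n$ with one root length.

\subsection{Factorization of the weight}

\begin{prop}\label{fact}
Up to a constant factor, $K/u$ has the form \eqref{R}, where the $q_j$ are outer functions with $q_j(0)=1$ and $R_{-\beta}=\overline{R_\beta}$.
\end{prop}
\begin{proof}
Fix short roots $\alpha,\alpha'$ with $\ip{\alpha,\alpha'}=1$. The roots in their plane form a system $A_2$. Take $p=\frac13(\alpha+\alpha')+p'$, with $p'$ a small generic rational vector orthogonal to this plane. Then $\Sigma_p=\{\alpha,\alpha'\}$ and $W_p=W(A_2)$.

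Let $s=r_{\alpha-\alpha'}$ and $P_0=P\cap\alpha^\perp\cap\alpha'^\perp$. Since $\alpha,-\alpha'$ belong to a system of simple roots, there is $\xi\in P$ with $\ip{\xi,\alpha}=0$ and $\ip{\xi,\alpha'}=1$. Put $a=e^\xi$ and $b=e^{s\xi}=ae^{\alpha-\alpha'}$. Then $a$, $b$ and the $e^\tau$, $\tau\in P_0$, are coordinates on $\TT$. Multiplying by a $W_p$-invariant exponential, we may suppose that $\Lambda=P$. Let $\cH$ and $\cW$ be the $s$-invariant parts of $\cH_p$ and $\cW_p$. Then $\cW=\cH\ominus ab\cH$. Moreover $\bigcap_j(ab)^j\cH=0$, because $\Theta_\alpha(ab)^j\cH$ has spectrum in $\ip{\lambda,\alpha}\ge j$. Hence $\cH=\bigoplus_{j\ge0}(ab)^j\cW$.

\emph{Step 1: a basis of $\cH$.} Define the bounded map $\cL f=\sqrt2\,\EE_\alpha(f\Theta_\alpha)$ from $\cH$ to $L^2(dx)$. It kills $ab\cH$, commutes with the $e^\tau$, and satisfies $\cL((a+b)f)=a\cL f$. For $\psi\in\cW$, Lemma~\ref{rel} reads
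$$\psi+\sigma_\alpha\, r_\alpha\psi+\sigma_{\alpha'}\,r_{\alpha'}\psi=0 .$$
The last two terms are exchanged by $s$. Taking the inner product with $\psi$,
$$
\|\psi\|^2=2\int r_\alpha(\psi\Theta_\alpha)\,\overline{\psi\Theta_\alpha}\,dx=\int|\cL\psi|^2dx ,
$$
since $\psi\Theta_\alpha$ has spectrum in $\ip{\lambda,\alpha}\ge0$. So $\cL$ is isometric on $\cW$, and $(f,\psi)=\int\cL f\,\overline{\cL\psi}\,dx$ for $f\in\cH$, $\psi\in\cW$.

The function $\cL1=\sqrt2\exp(\frac12\EE_\alpha\log u)$ does not depend on $b$. Write it as $v\vartheta$, where $|v|=1$ and $\vartheta$ is outer in $a$ with positive mean. By Lemma~\ref{approx}, $\cL\cW$ is the closed span of the $ve^\tau a^k$, $k\ge0$. Define $\psi_k\in\cW$ by $\cL\psi_k=va^k$. The functions $e^\tau(ab)^j\psi_k$, $j,k\ge0$, form an orthonormal basis of $\cH$.

\emph{Step 2: a three-term relation.} (The same mechanism occurs in operator theory on the symmetrized bidisc \cite{AY}.) The component of $(a+b)\psi_k$ in $\cW$ is $\psi_{k+1}$. For $j\ge1$,
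$$
\bigl((a+b)\psi_k,\ e^\tau(ab)^j\psi_l\bigr)=\bigl(\psi_k,\ e^\tau(ab)^{j-1}(a+b)\psi_l\bigr),
$$
which is $1$ if $j=1$, $\tau=0$, $k=l+1$, and is $0$ otherwise. So $(a+b)\psi_k=\psi_{k+1}+ab\,\psi_{k-1}$, with $\psi_{-1}=0$. Therefore
$$\psi_k=U_k\psi_0,\qquad U_k=\frac{a^{k+1}-b^{k+1}}{a-b}.$$
The functions $e^\tau(ab)^jU_k$, with $j\in\ZZ$, span the $s$-invariant trigonometric polynomials. They are orthonormal both for $|\psi_0|^2u\,dx$ and for $\frac12|a-b|^2dx$. These $s$-invariant measures thus coincide, and $\Psi:=1/\psi_0$ satisfies
\begin{equation}\label{Psi}
|\Psi|^2=2u/|a-b|^2 .
\end{equation}

\emph{Step 3: the spectrum of $\log u$.} Expand $1\in\cH$ in our basis and divide by $\psi_0$. This gives $\Psi=\sum_{l\ge0}\Psi_l$ in $L^2(|a-b|^2dx)$, where $\Psi_l$ is a homogeneous polynomial of degree $l$ in $a,b$ whose coefficients are functions of the $e^\tau$. Since $(1,e^\tau\psi_0)=\int\vartheta e^{-\tau}dx$, the term $\Psi_0$ is the mean of $\vartheta$ over $a$:
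$$\Psi_0=\sqrt2\exp(\tfrac12\EE_\alpha\EE_{\alpha'}\log u).$$
On almost every circle in direction $\alpha+\alpha'$, $|a-b|$ is a non-zero constant and $\Psi$ belongs to $H^2$, with Taylor coefficients $\Psi_l$. By \eqref{Psi}, $\int\log|\Psi|\,dx=\int\log\Psi_0\,dx$. So Jensen's inequality is an equality on almost every circle, and $\Psi$ is outer there. The Fourier coefficients of $\log|\Psi|^2$ of positive order along these circles are then the Taylor coefficients of $\log\Psi$, which are again homogeneous polynomials in $a,b$. The coefficient of order zero is $2\log\Psi_0$. Hence $\log|\Psi|^2$ has spectrum in $\cC_p\cup-\cC_p$.

A root $\eta$ with $\ip{\eta,\alpha}>0>\ip{\eta,\alpha'}$ has $\ip{\check\eta,\alpha-\alpha'}\ge2$, and so equals $\alpha-\alpha'$. Thus $\log(K/|a-b|^2)$ also has spectrum in $\cC_p\cup-\cC_p$. We conclude that each $\lambda$ in the spectrum of $\log(K/u)$ satisfies
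\begin{equation}\label{sign}
\ip{\lambda,\alpha}\ip{\lambda,\alpha'}\ge0\qquad\text{whenever }\alpha,\alpha'\in\Delta_s,\ \ip{\alpha,\alpha'}=1 .
\end{equation}

\emph{Step 4.} Let $\lambda\ne0$ satisfy \eqref{sign}, and choose simple roots for $\Delta_s$ making $\lambda$ dominant. If a sum of two positive roots of $\Delta_s$ lies in $\Delta_s$, then \eqref{sign} forces one of the two to be orthogonal to $\lambda$. By induction on height, each positive root of $\Delta_s$ involves at most one simple root not orthogonal to $\lambda$, counted with multiplicity. The highest root involves all simple roots. So a positive multiple of $\lambda$ satisfies \eqref{min}, and $\lambda$ is a positive integer multiple of some $\beta\in\cB$.

Thus $\log(K/u)$ is a constant plus a sum, over the pairs $\pm\beta$, of integrable real functions of $e^\beta$ with mean zero. Write each of these as $\log|R_\beta|^2$ with $R_\beta$ an outer function of $e^\beta$. The $W$-invariance of $u$ gives \eqref{R}.
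\end{proof}

For $\alpha\in\Delta_s$, the roots $\eta$ with $\ip{\eta,\alpha}>0$ are odd in number and have sum $(h-1)\alpha$; to see this, pair $\eta$ with $-r_\alpha\eta$ and use $|\rho|_m=h-1$. Up to a positive factor that is constant on circles in direction $\alpha$, $\Theta_\alpha$ is the product of $1-e^\eta$ over these roots, divided by the $R_\beta$ with $\ip{\alpha,\check\beta}=1$. Lemma~\ref{phase} therefore gives
\begin{equation}\label{sigma}
\sigma_\gamma=e^{-(h-1)\gamma}\prod_{\beta\in\cB}R_\beta^{\ip{\gamma,\check\beta}}\qquad(\gamma\in Q).
\end{equation}

\subsection{Bounding the degrees}

\begin{prop}\label{deg}
Let $\gamma$ be a dominant weight which can be written in at least two ways as a sum of two orthogonal short roots. Let $\cB_\gamma=\{\beta\in\cB:\ip{\gamma,\check\beta}=2\}$. Then for $\beta\in\cB_\gamma$, $R_\beta$ is a polynomial in $e^\beta$, and the degrees $d_\beta$ satisfy
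\begin{equation}\label{bound}
\sum_{\beta\in\cB_\gamma}d_\beta\ip{\beta,\gamma}\le4(h-1)-\ip{2\rho,\gamma}.
\end{equation}
\end{prop}
\begin{proof}
Assume $\cB_\gamma\neq\emptyset$; otherwise \eqref{bound} follows from $\ell(\gamma)\le4$. Take $p=\gamma/2$, a unit vector with $|p|_m=1$. The set $\Sigma_p$ is stable under $\eta\mapsto\gamma-\eta$, and $\ip{\eta,\eta'}=1$ for its elements $\eta'\ne\eta,\gamma-\eta$. Hence
$$\Sigma_p=\{\varepsilon_1\pm\varepsilon_j:2\le j\le r\},\qquad\varepsilon_1=p,\quad r\ge3,$$
with the $\varepsilon_j$ orthonormal. All the $\pm\varepsilon_i\pm\varepsilon_j$, $i\ne j$, are short roots. Let $W^0$ be the stabilizer of $\gamma$ and $S^0$ the Weyl denominator of the roots orthogonal to $\gamma$. Put
$$
\mu=h-1-\ip{\rho,p},\qquad R_+=\prod_{\beta\in\cB_\gamma}R_\beta,\qquad
\Theta=\prod_{\eta\in\Delta,\ \ip{\eta,\gamma}>0}(1-e^\eta)\prod_{\beta\in\cB,\ \ip{\beta,\gamma}>0}R_\beta^{-1}.
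$$
All $\eta$ and $\beta$ in $\Theta$ lie in $\cC_p$. Indeed, their pairings with $\varepsilon_1\pm\varepsilon_j$, taken through $\check\eta$ or $\check\beta$, are two integers with positive sum, and one can exceed $1$ only if $\eta=\varepsilon_1\pm\varepsilon_j$. The sum of these roots $\eta$ changes sign under $r_{\varepsilon_1+\varepsilon_j}r_{\varepsilon_1-\varepsilon_j}$ for each $j$, so it equals $2\ip{\rho,p}p$. Finally $u=\kappa|\Theta|^2$, where $\kappa=\exp\EE_\gamma\log u$ is constant in direction $\gamma$, and is integrable by Jensen's inequality.

\emph{Step 1: a functional equation.} Call $\Lambda\cap\cC_p\cap\{\ip{\lambda,p}=k\}$ the $k$th slice. Let $g\ne0$ be a $W^0$-invariant finite sum with spectrum in this slice. Suppose that $g$ is orthogonal, for $\kappa\,dx$, to the $e^\lambda$ with $\lambda$ in the slice and in the interior of $\cC_p$. It is then $\kappa$-orthogonal to all $e^\lambda$ with $\lambda\in\Lambda$ interior to $\cC_p$. Lemma~\ref{approx}, applied to $1/\Theta\in L^2(u)$ and to $\Theta\in L^2(\kappa)$, shows that $g/\Theta\in\cW_p$.

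Insert $g/\Theta$ and \eqref{sigma} in Lemma~\ref{rel}. In the term of $w\in W_p$, put $c=\ip{wp,\check\beta}\in\{0,\pm\frac12,\pm1\}$. The exponent of $R_\beta$ is $\ip{p,\check\beta}-c$, plus $1$ if $c>0$. Whether $c$ is an integer does not depend on $w$. So this exponent is a number independent of $w$, increased by $1$ exactly when $c=-1$. Removing a common factor leaves
$$
\sum_{w\in W_p}\det(w)\,w\bigl(e^{\mu p}\,g\,S^0\,\overline{R_+}\bigr)=0 .
$$
Each term depends only on $wp$. If $wp\ne\pm p$, then $p\pm wp$ are short roots and $wp\perp p$. By \eqref{min}, $w\overline{R_+}$ is then constant in direction $\gamma$. Choose $w_1\in W$ with $w_1p=-p$, and put $A=e^{-kp}gS^0$, which is constant in direction $\gamma$. We conclude that
\begin{equation}\label{fe}
e^{(\mu+k)p}A\,\overline{R_+}+\det(w_1)\,e^{-(\mu+k)p}(w_1A)\,R_+
\end{equation}
is a finite exponential sum on almost every line parallel to $\gamma$. Note that by \eqref{min} the elements of $\cB_\gamma$ are orthogonal to $\varepsilon_2,\dots,\varepsilon_r$.

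\emph{Step 2: $R_+$ is a finite exponential sum on almost every such line.} Suppose first that $\gamma$ is not a root. Then $p\notin\check Q$, so some element of $\Lambda$ has odd pairing with $\gamma$. Adding roots $\pm\varepsilon_i\pm\varepsilon_j$ to it, we obtain $\lambda\in\Lambda$ with $\ip{\lambda,\varepsilon_1}=\frac12$ and all $\ip{\lambda,\varepsilon_j}=\pm\frac12$. The slice $k=\frac12$ has no interior point, so we may take for $g$ the $W^0$-orbit sum of $e^\lambda$.

The reflections in $W^0$ permute $\pm\varepsilon_2,\dots,\pm\varepsilon_r$. None changes a single sign, since $2\varepsilon_j$ is conjugate to $\gamma$ and so is not a root. Hence the number of minus signs has the same parity in all exponents of $g$. The element $w_1=r_{\varepsilon_1+\varepsilon_2}r_{\varepsilon_1-\varepsilon_2}$ reverses this parity among $\varepsilon_2,\dots,\varepsilon_r$, and $w_1S^0=\pm S^0$. So, from almost every base point, translations along $\varepsilon_2,\dots,\varepsilon_r$ change $w_1A/A$, while they leave $R_+$ unchanged. Two such translates of \eqref{fe} can be solved for $R_+$.

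Suppose next that $\gamma$ is a root. The type is $C_n$ or $F_4$, $r=n$, and the $\varepsilon_j$ are co-roots. The slices are finite. For $k=1,2$ the $k$th slice contains one of the boundary points $k\varepsilon_1+k\varepsilon_2$ and $k\varepsilon_1+k\varepsilon_2+\varepsilon_3$. Orthogonalizing its orbit sum against the interior points gives a suitable $g$. Take $w_1=r_\gamma$, which fixes $A$. Here $R_+$ is a function of $\zeta=e^p$ with real Taylor coefficients, and \eqref{fe} says that
$$\zeta^l\,\overline{R_+}-\zeta^{-l}R_+$$
is a Laurent polynomial for the two integers $l=\mu+1,\mu+2$. Eliminating $\overline{R_+}$ shows that $(\zeta-\zeta^{-1})R_+$ is a Laurent polynomial. A simple pole of $R_+$ at $\pm1$ would have real residue, and would make the imaginary part of $\zeta^{-l}R_+$ unbounded on the circle. So there is no pole.

\emph{Step 3: the factors are polynomials.} On almost every circle in direction $\gamma$, $R_+$ is outer, so by Step 2 its Taylor series terminates. Its Taylor coefficients are trigonometric polynomials in the base point. Hence all but finitely many vanish identically, and the formal product of the power series $R_\beta$, $\beta\in\cB_\gamma$, is finite.

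The short roots on which a given $\check\beta$ takes the value $1$ span $\mathfrak t$, so $\check\beta$ is a vertex of $V$. The $\check\beta$ with $\beta\in\cB_\gamma$ lie in the hyperplane $\ip{\gamma,\cdot}=2$, and so span distinct extreme rays of the cone they generate. The part of the formal product on the ray of $\beta$ is therefore $R_\beta$ itself, which must be a polynomial.

\emph{Step 4: the bound.} Let $f$ be a trigonometric polynomial with spectrum interior to $-\cC_p$. For large $N$, \eqref{exact} applies to $e^{N\gamma}f$. Lemma~\ref{phase} and the Riemann--Lebesgue lemma give $\int\sigma_\gamma fu\,dx=0$. By \eqref{sigma},
$$
\sigma_\gamma u=\pm e^{-\mu\gamma}\,\kappa\,\overline\Theta^{\,2}\,R_+/\overline{R_+}.
$$
Put $\lambda_0=\sum_{\cB_\gamma}d_\beta\beta$. If \eqref{bound} fails, then $\ip{\lambda_0,p}>2\mu$, and $\lambda_0-\mu\gamma$ is interior to $\cC_p$. By Lemma~\ref{approx} we may then let $f$ tend to $e^{\mu\gamma-\lambda_0}\overline{R_+}\,\overline\Theta^{\,-2}$ in $L^1(u\,dx)$. This yields $\int\kappa R_+e^{-\lambda_0}dx=0$. But $\kappa$ is constant in direction $\gamma$, so this integral is $\int\kappa\,dx$ times the product of the leading coefficients of the $R_\beta$, $\beta\in\cB_\gamma$, and is not zero.
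\end{proof}

\subsection{Proof of Theorem~\ref{class}}\label{end}
For the groups in the first assertion, Table~\ref{tab} gives $\delta\le h+6$. So (iii) implies (ii) by Theorem~\ref{cub}, and (ii) clearly implies (i).

Assume (i), allowing also the types $A_n$ and $C_3$. Proposition~\ref{fact} gives the product form, which for $E_8$ is already (iii). Apply Proposition~\ref{deg} to the following $\gamma$, and for $D_4$ to the three images of $2e_1$ under triality.
\begin{center}\footnotesize
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|}
\hline
type&$\gamma$&inequality \eqref{bound}\\ \hline
$A_n$, $n\ge3$&$e_1+e_2-e_n-e_{n+1}$&$2\sum_{j=2}^{n-1}\binom{n-3}{j-2}d_j\le4$\\
$C_n$, $D_n$&$2e_1$&$2d_1\le2h-4$\\
$C_n$, $n\ge4$&$e_1+e_2+e_3+e_4$&$2^{n-2}d_n\le8$\\
$D_n$, $n\ge5$&$e_1+e_2+e_3+e_4$&$2^{n-4}(d_{n-1}+d_n)\le8$\\
$E_6$&$\omega_1+\omega_6$&$2d_1+2d_6\le12$\\
$E_7$&$\omega_6$&$4d_7\le16$\\
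$F_4$&$\omega_1$&$4d_1\le12$\\ \hline
\end{tabular}
\end{center}
Every $q_j$ whose degree appears here is a polynomial, and, being outer, has no zero in the open disc. The inequalities are those of Table~\ref{tab}. They involve every $j\in J$ except $j=1,n$ for $A_n$ and $j=3$ for $C_3$. Finally, $K/R$ is integrable because $u$ is. \qed

\section{Example: the cubature formulae for $E_7$}\label{ex}

For $E_7$ we have $h=18$ and $c_G=2$, and $\cB$ is the set of weights of the $56$-dimensional representation $\pi$. Let $q$ be a real polynomial with $q(0)=1$ and no zero in the closed unit disc. As a class function on $G$, $R(g)=\det q(\pi(g))$. The nodes of \eqref{cf} are the solutions in $F^\circ$ of the seven equations
$$
e^{(M+18)\alpha_i}=\prod_{\beta\in\cB,\ \ip{\beta,\alpha_i}=1}\frac{q(e^\beta)}{q(e^{-\beta})},\qquad i=1,\dots,7,
$$
each with twelve factors. If $\deg q\le3$, they give Gaussian formulae of all levels, and if $\deg q=4$, of all levels $M\ge6$. If $\deg q\ge5$, the weight has Gaussian formulae of at most finitely many levels. No element of $\cB$ is proportional to a root, so a zero of $q$ on the unit circle would make $K/R$ non-integrable. By Theorem~\ref{class}, this four-parameter family therefore contains, up to constant factors, every weight for $E_7$ that satisfies Szeg\H o's condition and has Gaussian formulae of unbounded level.

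\begin{remark}
Theorem~\ref{class} does not extend from weight functions to measures. Add to $K\,dx$ a point mass at a rational point of $F^\circ$. That point is a node of the formula of \cite{MP} for infinitely many $M$, so the new measure has Gaussian formulae of all those levels.
\end{remark}

\begin{remark}\label{typeB}
The equivalence of (i) and (iii) fails in type $B_n$, for the reason behind the construction of \cite{BSX}. Let $v$ be any positive continuous even function of period $1$, and let $u=K\prod_iv(x_i)$. For $f\in\Pi_{2M+1}$, the integral of $fu$ involves only the Fourier coefficients of $v$ of order less than $M+h$. By the Bernstein--Szeg\H o approximation \cite{Sz}, these are also the coefficients of a multiple of $|q_1|^{-2}$, where $q_1$ is a real polynomial of degree less than $M+h$ with no zero in the closed disc. So by Theorem~\ref{cub}, $u$ has Gaussian formulae of every level.
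\end{remark}

\end{document}
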